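\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Xo}{\mathring{\chi}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\spann}{\operatorname{span}}
\newcommand{\even}{\mathrm{even}}

\title{Electroid Varieties via Schubert Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
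Shen, Smith, and Speyer recently proved that Lam's electroid varieties stratify the Lagrangian Grassmannian and are reduced, irreducible, regular in codimension one, and compatibly Frobenius split. They also constructed a splicing isomorphism and dense tori. We give a simpler proof of their full theorem. The main step is to split the Schubert conditions which define an electroid variety, one at a time. Reducedness and regularity in codimension one then follow with no analysis of covering relations. The splicing isomorphism becomes a direct sum of subspaces. One further paragraph shows that electroid varieties are normal and Cohen--Macaulay, as these authors conjectured.
\end{abstract}

\maketitle

\section{Introduction}

A complete flag stratifies the Grassmannian by Schubert cells. Superimposing the stratifications for all cyclic shifts of one flag produces the \textit{positroid stratification}. Postnikov \cite{P} described its totally nonnegative part. Knutson, Lam, and Speyer \cite{KLS} studied its closed strata, the \textit{positroid varieties}, and showed that they are normal, Cohen--Macaulay, and compatibly Frobenius split.

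Planar electrical networks \cite{CIM,CGV} lead to a parallel theory. Lam \cite{Lam} compactified the space of such networks, embedded it in a Grassmannian, and defined \textit{electroid varieties} as certain linear sections of positroid varieties. The largest of them is a Lagrangian Grassmannian, by Bychkov--Gorbounov--Kazakov--Talalaev \cite{BGKT} and Chepuri--George--Speyer \cite{CGS}. The basic geometry of the others was established by Shen, Smith, and Speyer \cite{SSS}. Their theorem has seven parts, which we recall at the end of Section~\ref{s:background}. As far as we know, theirs is the only earlier proof.

We reprove all seven parts, starting from the same results of \cite{Lam,BGKT,CGS,KLS} and using no result of \cite{SSS}. There are three simplifications.

The main one concerns regularity in codimension one. In \cite{SSS}, each covering relation between strata is moved to a special one by a combinatorial algorithm, and each move is justified by gluing two open embeddings with the help of Pl\"ucker identities. We show instead that the Lagrangian Grassmannian meets every union of Schubert varieties, for each of the relevant flags, in a compatibly split scheme. Thus each Pl\"ucker coordinate in the Grassmann necklace has a \emph{reduced} zero scheme on the electroid variety, and is therefore a uniformizer along every divisor on which it vanishes. The same statement gives the splitting of the electroid varieties themselves, without appeal to their irreducibility or to the Eulerian property of their poset.

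Second, the open embedding used to prove irreducibility comes from a single equivariant map to $\PP^1$, and needs no computation with Pl\"ucker coordinates. Third, splicing is a direct sum of subspaces, so it is a closed embedding by construction and no inverse has to be built.

Several ideas are borrowed. From \cite{SSS} we keep the anticanonical section and the method of finding its extreme term, the statement of Proposition~\ref{p:cross} and its use in a descending induction, the deduction of the closure relations from those of the cells, and the plan of the induction for tori. The last of these, and the operators $u_i(t)$, go back to \cite{Lam}. Lemma~\ref{l:transverse} is a characteristic-free form of a consequence of Kleiman's theorem noted by Purbhoo \cite{Pur}. Producing split subvarieties by intersecting and decomposing is Knutson's method \cite{Kn}, and Seccia \cite{Sec} applied it to rank conditions on adjacent columns of a generic matrix. Lemma~\ref{l:region} is a version of the boundary triangle lemma in the theory of \cite{CIM}.

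\section{Background}\label{s:background}

\subsection{Cactus networks and pairings}

An \emph{electrical network} is a graph in a disc, with boundary vertices $v_1,\dots,v_n$ and a positive conductance on each edge. Its \emph{response matrix} $L$, which sends boundary voltages to outgoing currents, is symmetric with zero row sums. In a \emph{cactus network}, boundary vertices may also be identified along a non-crossing partition.

A \emph{grove} is a spanning forest in which every component meets the boundary, and its weight is the product of its conductances. The \emph{grove coordinate} $\Lambda_\sigma$ is the total weight of the groves inducing the partition $\sigma$ of the boundary vertices. Let $E_n$ be the set of points $(\Lambda_\sigma)_\sigma$ of real projective space which arise from cactus networks.

The \emph{medial graph} of a cactus network is an arrangement of strands in the disc with endpoints $1,\dots,2n$, where $v_a$ lies between $2a-1$ and $2a$. Its crossings correspond to the edges of the network, and its regions to the vertices and faces. The network is \emph{critical} if no strand is closed or crosses itself, and any two strands cross at most once. The strands then define a \emph{pairing} $\tau$ of $[2n]$, and the number of edges is the number $c(\tau)$ of crossing pairs of $\tau$. We regard $\tau$ as a bijection of $\ZZ$ with $i<\tau(i)<i+2n$ and $\tau(\tau(i))=i+2n$. Pairings are partially ordered by resolving crossings, and the maximal one is $i\mapsto i+n$.

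\begin{thm}[\cite{Lam}]\label{t:cells}
Ordinary electrical networks are dense in $E_n$. There is a decomposition $E_n=\bigsqcup_\tau E_\tau$ into \emph{electroid cells}, with $\overline{E_\tau}=\bigsqcup_{\tau'\le\tau}E_{\tau'}$ in the analytic topology. Every pairing $\tau$ comes from a critical cactus network, and varying the conductances on any such network gives a homeomorphism $\RR_{>0}^{c(\tau)}\to E_\tau$.
\end{thm}

\subsection{The Lagrangian Grassmannian}

Let $k$ be an algebraically closed field. Let $W=k^{2n}$ have basis $e_i$ and coordinates $x_i$, with indices read modulo $2n$, and put
\[
\Omega(x,y)=\sum_{i=1}^{2n}(x_iy_{i+1}-x_{i+1}y_i).
\]
The radical of $\Omega$ is spanned by $e_1+e_3+\dots+e_{2n-1}$ and $e_{\even}=e_2+e_4+\dots+e_{2n}$. The \emph{electroid space} $\chi_n\subset\Gr(n+1,W)$ is the variety of isotropic subspaces of dimension $n+1$. These all contain the radical, so $\chi_n\simeq\LG(n-1,2n-2)$ is smooth and irreducible of dimension $\binom n2$. It is Lam's linear section of the Grassmannian, by \cite{BGKT,CGS}. A real point is \emph{totally nonnegative} if its Pl\"ucker coordinates are nonnegative after $x_{2a-1}$ and $x_{2a}$ are multiplied by $(-1)^{a-1}$ for all $a$.

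Define voltages $U_a(x)=x_{2a-1}$ and currents $J_a(x)=x_{2a-2}-x_{2a}$, so that
\[
\Omega(x,y)=J(x)\cdot U(y)-U(x)\cdot J(y).
\]
Let $H\subset k^n$ be the hyperplane of vectors with sum zero. Then $(U,J)$ identifies $W/\rad\Omega$ with the symplectic space $H^*\oplus H$. Hence the subspaces
\begin{equation}\label{e:chart}
K(L)=\{x\in W: J(x)=L\,U(x)\},
\end{equation}
for $L$ symmetric with zero row sums, form an open cell of $\chi_n$, with coordinates $L_{ab}$ for $a<b$.

\begin{thm}[{\cite{Lam}; \cite[Theorems 1.5, 1.6, 1.8 and \S2.5]{CGS}}]\label{t:embed}
There is a continuous embedding $\Gamma\mapsto K(\Gamma)$ of $E_n$ in $\chi_n(\RR)$, linear in the grove coordinates, with the following properties.
\begin{enumerate}
\item An ordinary network with response matrix $L$ is sent to $K(L)$.
\item Rotating the medial graph by one step replaces $\Gamma$ by its planar dual, with reciprocal conductances. This changes $K(\Gamma)$ by the corresponding cyclic shift of coordinates, with alternating signs.
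\end{enumerate}
\end{thm}

The shift in (2) negates $\Omega$, so it is an automorphism of $\chi_n$. From now on we identify $E_n$ with its image.

\subsection{Electroid varieties}

For $i\le j\le i+2n$, a subspace $K\in\Gr(n+1,W)$, and a pairing $\tau$, put
\begin{gather*}
W_{ij}=\spann(e_i,\dots,e_{j-1}),\qquad d_{ij}(K)=\dim(K\cap W_{ij}),\\
d_{ij}(\tau)=\#\{a: i\le a<\tau(a)\le j\}.
\end{gather*}
So $d_{ij}(\tau)$ counts the strands with both ends in $[i,j]$. By inclusion--exclusion, knowing these strands is the same as knowing $d_{ab}(\tau)$ for all $i\le a\le b\le j$. For each $i$, the flag $W_{i\bullet}$ gives a Schubert cell and a Schubert variety in $\Gr(n+1,W)$:
\[
\mathring X_i(\tau)=\{K: d_{ij}(K)=d_{ij}(\tau)\ \forall j\},\qquad
X_i(\tau)=\{K: d_{ij}(K)\ge d_{ij}(\tau)\ \forall j\}.
\]

\begin{defn}[\bf Electroid variety]
The \emph{open} and \emph{closed electroid varieties} are the scheme-theoretic intersections
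\[
\Xo_\tau=\chi_n\cap\bigcap_{i=1}^{2n}\mathring X_i(\tau),\qquad
\chi_\tau=\chi_n\cap\bigcap_{i=1}^{2n}X_i(\tau).
\]
\end{defn}

These are the intersections of $\chi_n$ with the open and closed positroid varieties of $i\mapsto\tau(i)-1$, as in \cite{Lam,SSS}. Indeed, up to signs of coordinates, $K$ is the kernel of the $(n-1)\times2n$ matrix used there, and a positroid variety is the scheme-theoretic intersection of its cyclically shifted Schubert varieties \cite[\S5]{KLS}.

\begin{thm}[\cite{Lam}]\label{t:partition}
Over $\CC$, we have $\chi_n=\bigsqcup_\tau\Xo_\tau$ and $\chi_\tau=\bigsqcup_{\tau'\le\tau}\Xo_{\tau'}$ as sets. The totally nonnegative part of $\Xo_\tau$ is $E_\tau$.
\end{thm}

We need a classical fact \cite[Chapter 1]{Ses}: over any field, the ideal of a union of Schubert varieties for one coordinate flag is generated by the Pl\"ucker coordinates which vanish on it. Let $\partial X_i(\tau)=X_i(\tau)\setminus\mathring X_i(\tau)$, with its reduced structure. Exactly one Pl\"ucker coordinate vanishes on $\partial X_i(\tau)$ but not on $X_i(\tau)$. We call it $\Delta_i$; it is the coordinate given by the $i$-th term of the Grassmann necklace. Thus
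\begin{equation}\label{e:pieri}
X_i(\tau)\cap\{\Delta_i=0\}=\partial X_i(\tau)\quad\text{as schemes,}
\end{equation}
and $\Xo_\tau$ is the open subscheme of $\chi_\tau$ where $\Delta_1\cdots\Delta_{2n}\ne0$.

All these schemes are defined over $\ZZ$, by equations independent of $k$. Recall that a scheme of finite type over $\ZZ$ is reduced, integral, smooth, normal, or Cohen--Macaulay over $\CC$ if and only if it has the same property over $\Fp$ for all large $p$ \cite[\S\S9.7, 9.9]{EGA}. We refer to this as \emph{spreading out}.

\subsection{Main results}

For pairings $\tau_1$ of $[2n_1]$ and $\tau_2$ of $[2n_2]$, let $\tau_1\sqcup\tau_2$ be the pairing of $[2n_1+2n_2]$ obtained by placing them side by side.

\begin{thm}[Shen--Smith--Speyer]\label{Main}
Let $\tau$ be a pairing of $[2n]$. The ground field is $\CC$, except in (4).
\begin{enumerate}
\item $\Xo_\tau$ is smooth and irreducible of dimension $c(\tau)$.
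\item The totally nonnegative part of $\Xo_\tau$ is $E_\tau$, and it is Zariski dense in $\Xo_\tau$.
\item $\chi_\tau$ is reduced, irreducible, regular in codimension one, and of dimension $c(\tau)$.
\item In every characteristic $p>0$, one Frobenius splitting of $\chi_n$ compatibly splits all closed electroid varieties.
\item $\chi_\tau=\bigsqcup_{\tau'\le\tau}\Xo_{\tau'}$ is the Zariski closure of $\Xo_\tau$. So the electroid varieties stratify $\chi_n$.
\item There is an isomorphism from $\chi_{n_1}\times\chi_{n_2}$ onto a closed electroid variety of $\chi_{n_1+n_2}$, which takes $\Xo_{\tau_1}\times\Xo_{\tau_2}$ onto $\Xo_{\tau_1\sqcup\tau_2}$ and $\chi_{\tau_1}\times\chi_{\tau_2}$ onto $\chi_{\tau_1\sqcup\tau_2}$ for all $\tau_1,\tau_2$.
\item For every critical cactus network with pairing $\tau$, the parametrization $\RR_{>0}^{c(\tau)}\to E_\tau$ extends to an open embedding $(\CC^*)^{c(\tau)}\to\Xo_\tau$ with dense image.
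\end{enumerate}
\end{thm}

The method also gives the following statement, conjectured in \cite[\S7.1]{SSS}. It is not used in the proof of Theorem~\ref{Main}.

\begin{thm}\label{CM}
Over $\CC$, and over $\Fp$ for large $p$, every $\chi_\tau$ is normal and Cohen--Macaulay.
\end{thm}

\section{Frobenius Splitting and Reducedness}

In this section $k$ has characteristic $p>0$. Since $\chi_1$ is a point, we assume $n\ge2$.

\subsection{Facts about splittings}

A \emph{Frobenius splitting} of a scheme $X$ is an additive map $\phi:\cO_X\to\cO_X$ with $\phi(a^pb)=a\phi(b)$ and $\phi(1)=1$. A closed subscheme is \emph{compatibly split} if $\phi$ preserves its ideal sheaf. When we say this of a closed subset, we give it the reduced structure. We use two standard facts from \cite[\S\S1.2--1.3]{BK}; see also \cite{Kn}.
\begin{itemize}
\item[(F1)] Compatibly split subschemes are reduced. Their irreducible components, unions, and scheme-theoretic intersections are compatibly split.
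\item[(F2)] Let $X$ be smooth, projective, and irreducible. Suppose that an anticanonical section is given by a polynomial $f(t_1,\dots,t_N)$ on an open subset $\mathbb A^N\subset X$, and that $(t_1\cdots t_N)^{p-1}$ has nonzero coefficient in $f^{p-1}$. Then $X$ has a Frobenius splitting which compatibly splits the zero scheme of the section.
\end{itemize}

\subsection{The splitting}

Let $P_i$ be the Pl\"ucker coordinate which omits the indices $i,\dots,i+n-2$. It vanishes at $K$ exactly when $K\cap W_{i,i+n-1}\ne0$.

\begin{lem}\label{l:split}
There is a Frobenius splitting of $\chi_n$ which compatibly splits the zero set of every $P_i$.
\end{lem}

\begin{proof}
The tangent space of $\chi_n$ at $K$ is the space of symmetric bilinear forms on the $(n-1)$-dimensional space $K/\rad\Omega$. Taking determinants shows that the anticanonical bundle is $\cO(n)$. We apply (F2) to the section $P_1\cdots P_n$ on the chart \eqref{e:chart}.

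The space $K(L)$ is the kernel of the surjection $J-LU:W\to H$. Writing $\epsilon_a$ for the standard basis of $k^n$, this map sends $e_{2a}$ to $\epsilon_{a+1}-\epsilon_a$ and $e_{2b-1}$ to $-L\epsilon_b$. Up to sign, $P_i$ is the determinant of the images of $e_i,\dots,e_{i+n-2}$ in $H$.

Draw $e_1,\dots,e_{2n}$ as the vertices of a regular $2n$-gon, with $v_a$ at $e_{2a-1}$. Then $e_i,\dots,e_{i+n-2}$ are the vertices strictly on one side of the diameter through $e_{i-1}$. Let $A$ index the $v_a$ strictly on that side, and $A'$ those strictly on the other side. The even-indexed vectors among $e_i,\dots,e_{i+n-2}$ map to a basis of the kernel of the projection $H\to k^{A'}$. Therefore
\[
P_i=\pm\det(L_{ab})_{a\in A',\,b\in A}.
\]
As $L$ is symmetric, this shows that $P_{i+n}=\pm P_i$ on $\chi_n$.

Weight each variable $L_{ab}$ by the length of the chord $v_av_b$. Reflection in the diameter is a bijection $A\to A'$. Any other bijection uses two crossing chords, and exchanging their ends in $A'$ decreases the total length. So reflection gives the unique lightest term of $P_i$. Each chord $v_av_b$ is perpendicular to exactly one of the $n$ diameters. Hence $P_1\cdots P_n$ has the unique lightest term $\pm\prod_{a<b}L_{ab}$, and (F2) applies. The zero set of each $P_i$ is a union of components of the resulting split divisor.
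\end{proof}

\begin{eg}
For $n=4$, the product is $\pm L_{13}L_{24}(L_{14}L_{23}-L_{13}L_{24})(L_{12}L_{34}-L_{13}L_{24})$. In each binomial, two sides of the square are lighter than its two diagonals.
\end{eg}

We fix this splitting from now on.

\subsection{Transversality}

Call a complete flag in $W$ an \emph{arc flag} if each of its members has the form $W_{ij}$.

\begin{lem}\label{l:transverse}
Let $B\subset GL(W)$ be the stabilizer of an arc flag, and let $X\subset\Gr(n+1,W)$ be a reduced $B$-stable closed subscheme. Then the scheme $X\cap\chi_n$ is reduced. If $X'\subset X$ is a $B$-stable dense open subset, then $X'\cap\chi_n$ is dense in $X\cap\chi_n$.
\end{lem}

\begin{proof}
It suffices to show that the action map $m:B\times\chi_n\to\Gr(n+1,W)$ is smooth. For then $m^{-1}(X)=B\times(X\cap\chi_n)$ is smooth over $X$, so it is reduced; and smooth maps are open, so the preimage of $X'$ is dense in it.

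Let $F_\bullet$ be the flag. For $r<n$, the Gram matrix of $\Omega$ on $F_{2r}$ is tridiagonal with Pfaffian $1$. So $W$ is the orthogonal sum of the planes $F_{2r}\cap F_{2r-2}^\perp$ for $1\le r\le n$, all but the last of which are nondegenerate. Choose a basis of the $r$-th plane whose first vector lies in $F_{2r-1}$. In the resulting basis of $W$, the Lie algebra $\mathfrak b$ of $B$ consists of the upper triangular matrices, and $\Omega$ is block diagonal with $2\times2$ blocks $G_1,\dots,G_n$.

Let $\mathfrak g$ be the space of matrices $\xi$ which preserve $\Omega$ to first order. In terms of blocks, this means
\[
G_r\xi_{rs}+\xi_{sr}^TG_s=0\qquad\text{for } r\le s.
\]
If $r<s$, then $G_r$ is invertible, so we may choose $\xi_{sr}$ freely and solve for $\xi_{rs}$. If $r=s$, any traceless block is a solution. Thus the entries of $\xi\in\mathfrak g$ below the diagonal are arbitrary, and $\mathfrak b+\mathfrak g=\mathfrak{gl}(W)$.

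For $K\in\chi_n$, the surjection $\mathfrak{gl}(W)\to T_K\Gr(n+1,W)$ sends $\mathfrak g$ into $T_K\chi_n$. So $dm$ is surjective at $(1,K)$, and by equivariance it is surjective everywhere. The source and target of $m$ are smooth, so $m$ is smooth.
\end{proof}

\subsection{Proof of Frobenius Splitting}

\begin{prop}\label{p:schubert}
Let $X\subset\Gr(n+1,W)$ be a reduced union of Schubert varieties for one arc flag. Then the scheme $X\cap\chi_n$ is compatibly split.
\end{prop}

\begin{proof}
By Lemma~\ref{l:transverse} this scheme is reduced, so we may argue with sets. For $1\le r\le n+1$ and $1\le s\le n-1$, put
\[
S_i(r,s)=\{K\in\Gr(n+1,W): d_{ij}(K)\ge r\},\qquad\text{where } j=i+n-1+r-s.
\]
This is the Schubert variety of the $r\times s$ rectangle, for any flag containing $W_{ij}$. Every locus $\{d_{ij}\ge r\}$ is of this form, or is empty, or is the whole Grassmannian. Since $X$ is a union of intersections of such loci, it suffices by (F1) to show that each $S_i(r,s)\cap\chi_n$ is compatibly split.

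We induct on $r+s$, for all $i$ at once. The case $r=s=1$ is Lemma~\ref{l:split}. For the inductive step we use
\begin{equation}\label{e:key}
S_i(r,s)\cap S_{i+1}(r,s)=S_i(r+1,s)\cup S_{i+1}(r,s+1),
\end{equation}
where a term is empty if its rectangle is out of range. To check this, suppose that $K\cap W_{ij}$ and $K\cap W_{i+1,j+1}$ both have dimension at least $r$. Either their sum, which lies in $W_{i,j+1}$, has dimension at least $r+1$, or they coincide and lie in $W_{i+1,j}$. The reverse inclusion holds because $W_{ij}$ and $W_{i+1,j+1}$ are hyperplanes of $W_{i,j+1}$ containing $W_{i+1,j}$.

Let $S$ be a nonempty term on the right of \eqref{e:key}, and let $S'$ be the other term. By induction and (F1), the set $Z=(S\cup S')\cap\chi_n$ is compatibly split. Take an arc flag containing $W_{i+1,j}\subset W_{i,j+1}$. Both $S$ and $S'$ (if nonempty) are Schubert varieties for this flag, and neither rectangle contains the other. So $S\setminus S'$ is dense in $S$. By Lemma~\ref{l:transverse}, the set $S\cap\chi_n$ is the closure of $Z\setminus S'$. It is therefore a union of components of $Z$, and is compatibly split.
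\end{proof}

The next corollary contains Theorem~\ref{Main}.4 and the reducedness in Theorem~\ref{Main}.3.

\begin{cor}\label{c:reduced}
The schemes $\chi_\tau$ and $\chi_\tau\cap\{\Delta_i=0\}$ are compatibly split in every characteristic $p>0$. They are reduced in every positive characteristic and over $\CC$.
\end{cor}

\begin{proof}
The first scheme is the intersection of the schemes $X_j(\tau)\cap\chi_n$. By \eqref{e:pieri}, the second is obtained by intersecting further with $\partial X_i(\tau)\cap\chi_n$. Apply Proposition~\ref{p:schubert}, (F1), and spreading out.
\end{proof}

\section{Irreducibility}

We now take $k=\CC$. All electroid varieties are reduced, by Corollary~\ref{c:reduced}.

\subsection{Crossing adjacent strands}

The transvections
\[
u_i(t):x\longmapsto x+t\,\Omega(e_i,x)\,e_i=x+t(x_{i+1}-x_{i-1})\,e_i
\]
preserve $\Omega$, and for each $i$ they give an action of the additive group on $\chi_n$.

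The strands of $\tau$ at $i$ and $i+1$ are distinct and do not cross precisely when $\tau(i)>\tau(i+1)$. In that case, exchanging the endpoints $i$ and $i+1$ gives a pairing $\tau'$ with $c(\tau')=c(\tau)+1$.

\begin{prop}\label{p:cross}
In this situation, $(K,t)\mapsto u_i(t)K$ is an open embedding $\Xo_\tau\times\CC^*\to\Xo_{\tau'}$.
\end{prop}

\begin{proof}
The only pairings having the same strands as $\tau$ inside $[i+2,i+2n-1]$ are $\tau$ and $\tau'$. So, by Theorem~\ref{t:partition},
\[
Y:=\Xo_\tau\sqcup\Xo_{\tau'}=\{K\in\chi_n: d_{ab}(K)=d_{ab}(\tau)\text{ for } i+2\le a\le b\le i+2n-1\}.
\]
This set is locally closed, and we give it the reduced structure. It is stable under $u_i(t)$, which fixes $W_{i+2,i+2n-1}$ pointwise.

Let $j=\tau(i+1)=\tau'(i)$. Counting strands shows that $d_{ij}$ is constant on $Y$, with value $d_{i+2,j}+1$. So the spaces $K\cap W_{ij}$ form a vector bundle on $Y$, on which $x\mapsto(x_i,x_{i+1})$ has constant rank one. The image line defines a morphism
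\[
h=x_i/x_{i+1}:Y\longrightarrow\PP^1.
\]
We have $h(K)=0$ if and only if $d_{i+1,j}(K)=d_{ij}(K)$, that is, if and only if $K\in\Xo_\tau$. Also, $u_i(t)$ preserves $W_{ij}$, and $x_{i-1}$ vanishes on $W_{ij}$. Hence
\[
h(u_i(t)K)=h(K)+t.
\]
It follows that our map is an isomorphism onto the open subset $h^{-1}(\CC^*)$ of $\Xo_{\tau'}$, with inverse $K\mapsto(u_i(-h(K))K,\,h(K))$.
\end{proof}

\subsection{Proof of Irreducibility}

\begin{proof}[Proof of Theorem \ref{Main}.1]
We use descending induction on $c(\tau)$. Each $\Xo_\tau$ is nonempty, since it contains $E_\tau$. If $\tau:\ZZ\to\ZZ$ is increasing, then it is the translation $i\mapsto i+n$. In this case $c(\tau)=\binom n2$, and $\Xo_\tau$ is open in $\chi_n$ because every $d_{ij}$ takes its least possible value. Otherwise $\tau(i)>\tau(i+1)$ for some $i$. Then Proposition~\ref{p:cross} makes $\Xo_\tau\times\CC^*$ an open subset of a smooth irreducible variety of dimension $c(\tau)+1$.
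\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}.2 and \ref{Main}.5]
The real points of a variety of dimension less than $c(\tau)$ cannot contain a ball of dimension $c(\tau)$. So $E_\tau$ is Zariski dense in $\Xo_\tau$. By Theorem~\ref{t:cells}, the closure of $\Xo_\tau$ contains $E_{\tau'}$, and hence $\Xo_{\tau'}$, for every $\tau'\le\tau$. Both statements now follow from Theorem~\ref{t:partition}.
\end{proof}

\section{Regularity in Codimension One}

\begin{proof}[Proof of Theorem \ref{Main}.3]
We know that $\chi_\tau$ is reduced, and by parts (1) and (5) it is irreducible of dimension $c(\tau)$. Let $R$ be its local ring at a point of codimension one. If the point lies in $\Xo_\tau$, then $R$ is regular by part (1). If not, some $\Delta_i$ vanishes at the point. It is nonzero in the one-dimensional domain $R$, so the local ring $R/(\Delta_i)$ has dimension zero. This ring is reduced by Corollary~\ref{c:reduced}, so it is a field. Thus $\Delta_i$ generates the maximal ideal, and $R$ is regular.
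\end{proof}

For Theorem~\ref{CM} we use $F$-regularity, as was done for Schubert varieties in \cite{LRT}. The criterion we need is due to Hochster and Huneke \cite[Theorems 3.1 and 3.3]{HH}. Let $R$ be a domain of finite type over $\Fp$, and let $0\ne g\in R$ be such that $R[1/g]$ is regular. Suppose that, for some power $q>1$ of $p$, there is an additive map $\theta:R\to R$ with $\theta(a^qb)=a\theta(b)$ and $\theta(g)=1$. Then $R$ is strongly $F$-regular, and in particular normal and Cohen--Macaulay.

\begin{proof}[Proof of Theorem \ref{CM}]
By spreading out, it suffices to work over $\Fp$ with $p$ large, where $\chi_\tau$ is integral and $\Xo_\tau$ is smooth and nonempty. Let $R$ be the ring of a nonempty affine open subset of $\chi_\tau$ on which $\cO(1)$ is trivial. By Corollary~\ref{c:reduced}, it has a splitting $\phi$ preserving each ideal $(\Delta_i)$. So $\phi_i(a)=\Delta_i^{-1}\phi(\Delta_i^{p-1}a)$ maps $R$ to $R$, and $\phi_i(\Delta_ia^p)=a$. The criterion applies with
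\[
q=p^{2n},\qquad \theta=\phi_{2n}\circ\dots\circ\phi_1,\qquad g=\Delta_1\Delta_2^p\cdots\Delta_{2n}^{p^{2n-1}}.\qedhere
\]
\end{proof}

\section{Splicing and Dense Tori}

\subsection{Splicing}

For $K\in\chi_n$, let $K^0=K\cap W_{1,2n}=\{x\in K:x_{2n}=0\}$. Then $K=K^0\oplus\CC e_{\even}$. Indeed, $K\mapsto K^0$ is an isomorphism from the variety of all $(n+1)$-planes containing $e_{\even}$ onto $\Gr(n,W_{1,2n})$.

Let $n=n_1+n_2$, and write $W=\CC^{2n_1}\oplus\CC^{2n_2}$. For $K_1\in\chi_{n_1}$ and $K_2\in\chi_{n_2}$, define
\[
\Phi(K_1,K_2)=K_1^0\oplus K_2^0\oplus\CC e_{\even}\subset W.
\]

\begin{proof}[Proof of Theorem \ref{Main}.6]
The first two summands lie in $W_{1,2n_1}$ and $W_{2n_1+1,2n}$. These two spaces are orthogonal, and on each of them $\Omega$ agrees with the form of the corresponding factor. So $\Phi$ takes values in $\chi_n$. It is a closed embedding, because direct sum is a closed embedding of a product of Grassmannians into a Grassmannian.

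For $1\le i\le j\le2n_1$, we have $\Phi(K_1,K_2)\cap W_{ij}=K_1\cap W_{ij}$. Hence the pairing of $\Phi(K_1,K_2)$ contains every strand of the pairing of $K_1$. The same holds for $K_2$. So $\Phi$ maps $\Xo_{\tau_1}\times\Xo_{\tau_2}$ into $\Xo_{\tau_1\sqcup\tau_2}$. Taking closures gives a closed embedding $\chi_{\tau_1}\times\chi_{\tau_2}\to\chi_{\tau_1\sqcup\tau_2}$. Both sides are integral of dimension $c(\tau_1)+c(\tau_2)$, so this is an isomorphism. It sends distinct open strata into distinct open strata, so it maps $\Xo_{\tau_1}\times\Xo_{\tau_2}$ onto $\Xo_{\tau_1\sqcup\tau_2}$. Finally, take $\tau_1$ and $\tau_2$ maximal to see that the image of $\Phi$ is a closed electroid variety.
\end{proof}

\subsection{Dense tori}

We first match $\Phi$ and $u_2$ with operations on networks.

\begin{lem}\label{l:networks}
For cactus networks $\Gamma_1$ and $\Gamma_2$ placed side by side, we have $K(\Gamma_1\sqcup\Gamma_2)=\Phi(K(\Gamma_1),K(\Gamma_2))$. If $\Gamma'$ is obtained from a cactus network $\Gamma$ by adding an edge of conductance $t$ along the boundary from $v_1$ to $v_2$, then $K(\Gamma')=u_2(-t)K(\Gamma)$.
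\end{lem}

\begin{proof}
The first operation is bilinear in the grove coordinates and the second is linear, so both are continuous. By Theorems~\ref{t:cells} and~\ref{t:embed}, it is enough to check the claims for ordinary networks, using \eqref{e:chart}.

The response matrix of $\Gamma_1\sqcup\Gamma_2$ is $L_1\oplus L_2$. All three summands of $\Phi(K(L_1),K(L_2))$ satisfy the equations of $K(L_1\oplus L_2)$, so these two $(n+1)$-planes agree.

For fixed voltages, the new edge adds $t(x_3-x_1)$ to $J_1=x_0-x_2$, subtracts the same amount from $J_2=x_2-x_4$, and leaves the other currents alone. This is achieved by subtracting $t(x_3-x_1)$ from $x_2$, which is the action of $u_2(-t)$.
\end{proof}

\begin{lem}\label{l:region}
In every critical medial graph, there is an $i$ such that the region along the boundary arc from $i$ to $i+1$ is one of the following:
\begin{itemize}
\item[(a)] a half-disc cut off by an uncrossed strand from $i$ to $i+1$;
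\item[(b)] a triangle whose third vertex is a crossing of the strands from $i$ and $i+1$.
\end{itemize}
\end{lem}

\begin{proof}
Two crossing strands cut the disc into four closed sectors, each with two sides running from the crossing to the boundary. By a \emph{corner} we mean either a sector with at least one side free of further crossings, or a half-disc whose side is an uncrossed strand. Corners exist: follow any strand to its first crossing, if it has one. Let $C$ be a corner which is minimal under inclusion. It suffices to show that no strand meets the interior of $C$.

By criticality, a strand which does not bound $C$ crosses the sides of $C$ at most once in total. So a strand $\alpha$ meeting the interior has an endpoint in $C$. If $\alpha$ is uncrossed, it cuts off a smaller corner. Otherwise, follow $\alpha$ from that endpoint to its first crossing $z\in C$, with a strand $\beta$. One of the two halves of $\beta$ starting at $z$ stays in $C$, because $\beta$ either bounds $C$ or crosses its sides at most once. This half and the initial segment of $\alpha$ cut off a proper part of $C$, which is a union of sectors of $\alpha$ and $\beta$. One of these sectors has the initial segment of $\alpha$ as a side, so it is a smaller corner. In both cases minimality is contradicted.
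\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}.7]
Density follows from irreducibility, so we need only construct the open embedding. Let $\Gamma$ be a critical cactus network with pairing $\tau$. We induct on $n+c(\tau)$. For $n=1$, the torus and $\chi_1$ are both points, so let $n\ge2$.

By Theorem~\ref{t:embed}(2), rotating the medial graph changes the parametrization only by the inversion of the torus and by an automorphism of $\chi_n$ which permutes the strata. So we may assume that Lemma~\ref{l:region} holds either in case (a) with $i=1$, or in case (b) with $i=2$.

In case (a), $\Gamma$ is the disjoint union of the isolated vertex $v_1$ and a critical network $\Gamma_0$ with $n-1$ boundary vertices. Let $\tau_0$ be the pairing of $\Gamma_0$. Compose the torus embedding for $\Gamma_0$ with the isomorphism $\Phi:\chi_1\times\Xo_{\tau_0}\to\Xo_\tau$.

In case (b), the crossing is an edge of $\Gamma$ running along the boundary from $v_1$ to $v_2$. Deleting it undoes this crossing and leaves a critical network $\Gamma_0$, whose pairing $\tau_0$ is $\tau$ with the endpoints $2$ and $3$ exchanged. Let $\psi_0$ be the torus embedding for $\Gamma_0$. By Proposition~\ref{p:cross}, the map $(w,t)\mapsto u_2(-t)\psi_0(w)$ is an open embedding $(\CC^*)^{c(\tau_0)}\times\CC^*\to\Xo_\tau$.

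In both cases, Lemma~\ref{l:networks} shows that the map agrees with the parametrization by $\Gamma$ on positive conductances.
\end{proof}

\section{Open Problems}

Theorem~\ref{CM} supplies the normality in Lam's conjecture, recorded in \cite[\S7.2]{SSS}, that electroid varieties are positive geometries. We do not address the rest of that conjecture, which asks that each torus of Theorem~\ref{Main}.7 give the canonical form. Also, Corollary~\ref{c:reduced} holds for every prime, but we proved Theorem~\ref{CM} only for large primes, because the closure relations were deduced from the real cells. A characteristic-free proof of parts (1) and (5) of Theorem~\ref{Main} would remove this restriction.

\begin{thebibliography}{99}

\bibitem{BK} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem{BGKT} B. Bychkov, V. Gorbounov, A. Kazakov, and D. Talalaev, \emph{Electrical networks, Lagrangian Grassmannians and symplectic groups}, arXiv:2109.13952.

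\bibitem{CGS} S. Chepuri, T. George, and D. E Speyer, \emph{Electrical networks and Lagrangian Grassmannians}, arXiv:2106.15418.

\bibitem{CGV} Y. Colin de Verdi\`ere, I. Gitler, and D. Vertigan, \emph{R\'eseaux \'electriques planaires II}, Comment. Math. Helv. \textbf{71} (1996).

\bibitem{CIM} E. B. Curtis, D. Ingerman, and J. A. Morrow, \emph{Circular planar graphs and resistor networks}, Linear Algebra Appl. \textbf{283} (1998).

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem{HH} M. Hochster and C. Huneke, \emph{Tight closure and strong $F$-regularity}, M\'em. Soc. Math. France \textbf{38} (1989).

\bibitem{Kn} A. Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.

\bibitem{KLS} A. Knutson, T. Lam, and D. E Speyer, \emph{Positroid varieties: juggling and geometry}, Compos. Math. \textbf{149} (2013); arXiv:1111.3660.

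\bibitem{Lam} T. Lam, \emph{Electroid varieties and a compactification of the space of electrical networks}, Adv. Math. \textbf{338} (2018); arXiv:1402.6261.

\bibitem{LRT} N. Lauritzen, U. Raben-Pedersen, and J. F. Thomsen, \emph{Global $F$-regularity of Schubert varieties with applications to $\mathcal D$-modules}, J. Amer. Math. Soc. \textbf{19} (2006).

\bibitem{P} A. Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem{Pur} K. Purbhoo, \emph{A marvellous embedding of the Lagrangian Grassmannian}, arXiv:1403.0984.

\bibitem{Sec} L. Seccia, \emph{Knutson ideals of generic matrices}, arXiv:2101.06496.

\bibitem{Ses} C. S. Seshadri, \emph{Introduction to the theory of standard monomials}, Texts and Readings in Mathematics 46, Hindustan Book Agency, 2007.

\bibitem{SSS} D. Shen, M. Smith, and D. E Speyer, \emph{Algebraic geometry of electroid varieties}, arXiv:2607.05576.

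\end{thebibliography}

\end{document}
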